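\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\noindent\textit{Proof of Claim.}}{\hfill$\triangle$\medskip}

\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title{A short proof for on-line coloring between two lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Felsner, Micek and Ueckerdt proved that convex sets spanned between
  two parallel lines can be colored on-line with $O(\omega^3)$ colors,
  where $\omega$ is the clique number of their intersection graph.
  Their argument depends on a theorem about First-Fit on
  cocomparability graphs. We give a short proof that needs no outside
  result. Like the original, it applies to all quasi-convex sets. It
  also lowers the number of colors from $(8+o(1))\omega^3$ to
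  $(3+o(1))\omega^3$.
\end{abstract}

\maketitle

\section{Introduction}

In on-line coloring, the vertices of a graph arrive one at a time, and
each must receive its final color before the next one is revealed.
Adjacent vertices have to get different colors. In the geometric
version of the problem the vertices are sets in the plane, the
algorithm sees these sets, and two of them are adjacent if they
intersect. The aim is to bound the number of colors in terms of the
\emph{clique number}~$\omega$, the largest number of pairwise
intersecting sets in the input.

Fix two horizontal lines. A connected set is \emph{spanned} between
them if it lies in the closed strip they bound and meets both lines.
Disjoint spanned sets are ordered from left to right, so coloring them
is an instance of on-line chain partitioning of posets of
width~$\omega$. For that problem Bosek and Krawczyk~\cite{BK21} obtained
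the bound $\omega^{O(\log\log\omega)}$. Much better bounds are classical
for two special shapes.

\begin{itemize}
\item \emph{Segments} give permutation graphs. An algorithm of Schmerl
  colors them with $\binom{\omega+1}{2}$ colors (unpublished,
  see~\cite{survey}).
\item \emph{Axis-aligned rectangles} give interval graphs. The algorithm
  of Kierstead and Trotter~\cite{KT81} colors them with $3\omega-2$
  colors.
\end{itemize}

\noindent
Felsner, Micek and Ueckerdt~\cite{FMU15} showed that $O(\omega^3)$
colors suffice for arbitrary convex sets. We reprove their theorem in
the following form.

\begin{theorem}\label{thm:main}
  Convex sets spanned between two lines can be colored on-line with at
  most $3(2\omega-1)\binom{\omega+1}{2}$ colors, where $\omega$ is the
  clique number of the input. The algorithm need not know $\omega$.
\end{theorem}

The proof in~\cite{FMU15} picks a spanning segment in each set and runs
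Schmerl's algorithm on these segments. It then shows that none of the
resulting classes contains an induced $K_{3,3}$, and colors each class by
First-Fit, the rule that always takes the least available color. The
hard part, that First-Fit needs only $O(\omega)$ colors per class, is
supplied by a theorem of Dujmovi\'c, Joret and Wood~\cite{DJW12}. That
theorem rests on a pathwidth bound, a reduction to interval graphs, and
the analysis of First-Fit on interval graphs by the column construction
method~\cite{PRV11,NB08}. The outcome is $24\omega\binom{\omega+1}{2}$
colors. A remark in~\cite{FMU15} lowers this to
$16\omega\binom{\omega+1}{2}$ by pointing out that each class has
pathwidth at most $2\omega-1$.

We keep the first step of~\cite{FMU15} and replace everything after it
by a direct argument. Each class is split into at most $2\omega-1$
levels so that every set meets a spanning segment which all other sets
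of its level avoid. These private segments separate the sets of a level
from each other, and three colors per level are then enough.

Splitting the input into levels of maximum degree two is the idea of
Kierstead and Trotter~\cite{KT81}. Our rule for choosing the level is
the variant of theirs that Raguvir, Kashyop and
Narayanaswamy~\cite[Section~2.3]{RKN19} use for intervals, with segments
in the place of points. Claim~\ref{cl:load} below is a counterpart of
the pathwidth remark in~\cite{FMU15}. What we add is the observation
that this rule works directly on the classes, although their members
are not intervals and the segments are only revealed on-line.

Section~\ref{sec:proof} contains the complete proof, including the
analysis of Schmerl's algorithm. Section~\ref{sec:open} states what
remains open.

\section{Coloring Quasi-Convex Sets}\label{sec:proof}

Following~\cite{FMU15}, call a spanned set $v$ \emph{quasi-convex} if it
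contains a segment with one endpoint on each of the two lines. Spanned
convex sets have this property, and we prove Theorem~\ref{thm:main} for
all quasi-convex sets. When $v$ arrives we fix one such segment
$s_v\subseteq v$, the \emph{base} of $v$. Let $v^1$ and $v^2$ be the
$x$-coordinates of its lower and upper endpoint.

For disjoint bases we write $s<s'$ if $s$ lies to the left of $s'$. We
will use the following fact.
\begin{equation}\label{eq:between}\tag{$*$}
  \begin{minipage}{0.88\linewidth}
    If $s\leq s'\leq s''$, then every connected subset of the strip that
    meets both $s$ and $s''$ also meets $s'$.
  \end{minipage}
\end{equation}
Indeed, the signed horizontal distance from $s'$ is continuous on the
strip, nonpositive on $s$, nonnegative on $s''$, and zero exactly
on~$s'$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The color of a set $v$ will be a quadruple
$(\alpha_v,\beta_v,\gamma_v,\delta_v)$ of positive integers, computed in
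this order when $v$ arrives.

The first two coordinates come from Schmerl's algorithm. Write
$u\prec v$ if $u^1\leq v^1$ and $u^2\geq v^2$, where in the case
$s_u=s_v$ we also require that $u$ arrived before $v$. This is a strict
partial order in which two sets are comparable exactly when their bases
intersect. In particular, its chains are cliques. With
$\max\emptyset=0$, let
\begin{align*}
  \alpha_v&=1+\max\{\alpha_u : u \text{ arrived before } v
                     \text{ and } u\prec v\},\\
  \beta_v &=1+\max\{\beta_u : u \text{ arrived before } v
                     \text{ and } u\succ v\}.
\end{align*}
The sets with a given pair $(\alpha,\beta)$ form a \emph{class}.

\begin{claim}\label{cl:classes}
  There are at most $\binom{\omega+1}{2}$ classes, and the bases in each
  class are pairwise disjoint.
\end{claim}
\begin{claimproof}
  By induction, $v$ is the top of a chain of size $\alpha_v$ and the
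  bottom of a chain of size $\beta_v$. The union of these chains is a
  chain of size $\alpha_v+\beta_v-1$. Hence
  $\alpha_v+\beta_v\leq\omega+1$, which leaves $\binom{\omega+1}{2}$
  possible pairs. If $u$ arrived before $v$ and their bases intersect,
  then $\alpha_u<\alpha_v$ or $\beta_u<\beta_v$.
\end{claimproof}

The remaining two coordinates are computed separately in each class.
From now on, \emph{all sets and bases belong to one fixed class}. The
bases are therefore linearly ordered by $<$.

\begin{claim}\label{cl:load}
  Every base is met by at most $2\omega-1$ sets.
\end{claim}
\begin{claimproof}
  Consider the sets meeting a base $s_w$. If $u$ and $v$ are two of them
  and $s_u<s_v\leq s_w$, then $u$ meets $s_v\subseteq v$
  by~\eqref{eq:between}. So those with base $\leq s_w$ form a clique. By
  symmetry, so do those with base $\geq s_w$. Both cliques contain~$w$.
\end{claimproof}

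We call $\gamma_v$ the \emph{level} of $v$ and define it as follows.
When $v$ arrives, consider all bases presented so far that $v$ meets;
one of them is $s_v$. For each such base $s$ let
\[
  m_v(s)=\text{the least positive integer that is not the level of an
  earlier set meeting } s.
\]
Choose such a base $p_v$ that maximizes $m_v$, and put
$\gamma_v=m_v(p_v)$. By Claim~\ref{cl:load}, at most $2\omega-2$ sets
other than $v$ meet $p_v$, so $\gamma_v\leq 2\omega-1$.

\begin{claim}\label{cl:private}
  No set of level $\gamma_v$ other than $v$ meets $p_v$.
\end{claim}
\begin{claimproof}
  For sets earlier than $v$ this holds by the definition of $m_v(p_v)$.
  Once $v$ has its level, $p_v$ is met by sets of all the levels
  $1,\ldots,\gamma_v$. Thus every later set $u$ meeting $p_v$ has
  $\gamma_u\geq m_u(p_v)>\gamma_v$.
\end{claimproof}

\begin{claim}\label{cl:path}
  Every set intersects at most two other sets of its level.
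\end{claim}
\begin{claimproof}
  By Claim~\ref{cl:private}, the sets $v$ of one level have distinct
  bases $p_v$. List these sets in the left-to-right order of the $p_v$.
  Suppose that $p_u<p_v<p_w$ and that $u$ intersects $w$. Then $u\cup w$
  is connected, so it meets $p_v$ by~\eqref{eq:between}. This
  contradicts Claim~\ref{cl:private}. Hence only sets that are
  consecutive in the list can intersect.
\end{claimproof}

Finally, let $\delta_v$ be the least positive integer different from
$\delta_u$ for all earlier sets $u$ of the same level that intersect
$v$. This makes the coloring proper, and $\delta_v\leq3$ by
Claim~\ref{cl:path}. We have used at most $\binom{\omega+1}{2}$ classes,
$2\omega-1$ levels per class and $3$ colors per level, and none of the
rules refers to~$\omega$.
\end{proof}

After Claim~\ref{cl:classes}, the shape of the bases enters only
through~\eqref{eq:between}. So the same argument applies when each
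spanned set is presented with a base that is a curve crossing every
horizontal line of the strip exactly once. If these curves can be
colored on-line with $f(\omega)$ colors whenever their clique number is
at most $\omega$, then the sets can be colored on-line with
$3(2\omega-1)f(\omega)$ colors.

\section{Open problems}\label{sec:open}

Our proof does not improve the exponent. Already for segments,
$\Omega(\omega^2)$ colors are necessary (see~\cite{survey,BC21}), and
the following question from~\cite{FMU15} is left unanswered.

\medskip\noindent
(1)\quad Do $O(\omega^\tau)$ colors suffice for some $\tau<3$, at least
for trapezoids spanned between two lines?
\medskip

\noindent
The extra factor $\omega$ in Theorem~\ref{thm:main} arises because every
class has its own levels. This suggests a more specific question.

\medskip\noindent
(2)\quad Can levels be shared between classes so that only
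$O(\omega^2)$ levels, each of bounded degree, are needed in total?

\end{document}
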